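\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Rational fillings of links of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link of a smoothable isolated singularity of complex dimension $n$ bounds a Milnor fiber, which has no homology above degree $n$. Koll\'ar asked whether every link bounds a rational homology manifold that is rationally $n$-dimensional. We show that the answer is negative for all $n\geq 3$, and that for simply connected links it is positive exactly when $n\leq 4$. In both cases we find the optimal bound replacing $n$. For links with vanishing first Betti number we give a necessary and sufficient condition for the existence of such a filling, in terms of the minimal model and the Pontrjagin classes. We compute the obstruction for cones over projective manifolds, and show that it persists under deformations.
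\end{abstract}

\maketitle

\section{Introduction}

A classical theme in singularity theory is to decide which manifolds occur as links of isolated singular points, and what the link reveals about the deformations of the singularity; see \cite{Mu,Mi,Ko}. For hypersurfaces, Milnor \cite{Mi} proved that the link is highly connected and bounds a manifold homotopy equivalent to a bouquet of middle-dimensional spheres. General links are much more complicated. For example, Kapovich and Koll\'ar \cite{KK} realized every finitely presented group as the fundamental group of a link. Nevertheless, all links satisfy cohomological restrictions of the kind that a Milnor fiber would impose. In this note we determine to what extent these restrictions come from a topological substitute for the Milnor fiber.

\bigskip

The setting is the following. Let $(X,0)$ be a normal isolated singularity of complex dimension $n\geq 2$. Its link $L$ is a closed connected oriented smooth manifold of dimension $2n-1$. Unless otherwise stated, homology and cohomology have rational coefficients. If $X$ is smoothable, then $L$ bounds a Stein domain $U$, and $H^k(U)=0$ for $k>n$. By duality, the cohomology classes of $L$ of degree at most $n-2$ extend to $U$, and so do the Pontrjagin classes. Hence all products of such classes vanish in degrees greater than $n$. By Hodge theory, the same vanishing holds for \emph{every} link, smoothable or not; see Durfee--Hain \cite{DH}, Cappell--Shaneson \cite{CS}, and \cite[\S 63]{Ko}. Koll\'ar therefore posed the following question.

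\begin{prob}[{\cite[Question 64]{Ko}}]\label{prob}
Does every link $L$ of dimension $2n-1$ bound a $\Q$-homology manifold which is $\Q$-homotopic to a finite simplicial complex of dimension $n$?
\end{prob}

For $n=2$ a resolution of $X$ has the required property. The same is true in any dimension if $X$ has a resolution whose exceptional set has complex dimension at most $n/2$.

With integer coefficients, many obstructions to the existence of a Milnor fiber are known. The first ones are due to Hartshorne \cite{Ha}, Rees--Thomas \cite{RT} and Sommese \cite{So}, and Popescu-Pampu \cite{PP} obtained obstructions from the integral cohomology ring of $L$. Bowden, Crowley and Stipsicz \cite{BCS} characterized by a bordism condition the almost contact manifolds which bound Stein domains. Problem \ref{prob} allows singular fillings and ignores torsion, and so it removes obstructions of an integral nature. For instance, an isolated quotient singularity of dimension $n\geq 3$ is never smoothable, but the cone on its link is a contractible rational homology manifold.

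\bigskip

Our aim is to settle Problem \ref{prob}, in a quantitative form. By a \emph{filling} of $L$ we mean a compact connected polyhedron $U$ which is a rational homology manifold of dimension $2n$ with boundary $L$. Set
\begin{equation}\label{hL}
h(L):=\min\{\,h\geq n \mid L \text{ has a filling } U \text{ with } H^k(U)=0 \text{ for all } k>h\,\}.
\end{equation}
A positive answer to Problem \ref{prob} for $L$ implies $h(L)=n$. Conversely, a simply connected filling without cohomology above degree $n$ has the rational homotopy type of a finite complex of dimension at most $n$ (see \cite[\S 9]{FHT}). A resolution always gives $h(L)\leq 2n-2$. It turns out that this trivial bound cannot be improved.

\begin{thm}\label{main}
Let $L$ be the link of a normal isolated singularity of dimension $n\geq 3$.
\begin{enumerate}
\item If the singularity is a cone over an abelian variety, or over a product of curves of positive genus, then $h(L)=2n-2$.
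\item If $b_1(L)=0$, then $h(L)\leq \max(n,2n-4)$, and $h(L)$ is attained by a simply connected filling. Equality holds for the cone over the Segre variety $(\PP^1)^{n-1}$, whose link is simply connected.
\end{enumerate}
Thus Problem \ref{prob} has a negative answer for every $n\geq 3$. For simply connected links the answer is positive if $n\leq 4$, and negative if $n\geq 5$.
\end{thm}

The obstruction comes from higher order products. For $s\geq 1$, let $\cM_s$ be the $s$-minimal model of $L$ in the sense of Sullivan. We denote by
\[
J_s(L)\subset R_s(L)\subset H^*(L)
\]
the image of $H^*(\cM_s)$ and, respectively, the subring generated by this image and the Pontrjagin classes of $L$. Informally, $J_s(L)$ consists of the products and Massey products which can be formed from differential forms of degree at most $s$. We deduce Theorem \ref{main} from the following criterion, which determines $h(L)$ whenever $b_1(L)=0$.

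\begin{thm}\label{crit}
Let $L$ be a closed connected oriented smooth manifold of dimension $2n-1\geq 5$, and let $1\leq s\leq n-2$.
\begin{enumerate}
\item If $L$ has a filling $U$ with $H^k(U)=0$ for all $k>2n-2-s$, then
\begin{equation}\label{cond}
R_s^{2n-1}(L)=0 .
\end{equation}
\item If $b_1(L)=0$ and \eqref{cond} holds, then $L$ has such a filling. It can be chosen simply connected, and smooth away from one interior point.
\end{enumerate}
\end{thm}

\begin{remark}
The counterexamples in Theorem \ref{main} satisfy the stronger condition $J_s^{2n-1}(L)\neq 0$. To exclude a filling $U$ in this case we use only Lefschetz duality for $(U,L)$ and the vanishing of $H^k(U)$. So the negative answer does not depend on how the term ``$\Q$-homotopic'' is interpreted for spaces which are not simply connected. When $b_1(L)>0$, we do not claim that \eqref{cond} is sufficient.
\end{remark}

The first part of Theorem \ref{crit} rests on a principle going back to Stallings \cite{St} and Sullivan \cite{Su}: a map which is homologically highly connected identifies the first stages of the minimal models. To this we add Thom's characteristic classes of rational homology manifolds. For the second part we use Kreck's approach to surgery \cite{Kr}, as is done in \cite{BCS}, together with the idea from the rational surgery of Sullivan \cite{Su} and Barge \cite{Ba} of concentrating the torsion obstructions in a single cone point. It was known that links of cones can carry non-trivial Massey products; see \cite{BFMT}. For a related invariant of highly connected manifolds, see \cite{CN}.

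\section{Background on rational homotopy and characteristic classes of links}\label{back}

We use the basic notions of rational homotopy theory, for which we refer to \cite{Su,FHT}. All commutative differential graded algebras (cdgas) are non-negatively graded and defined over $\Q$. We write $A(T)$ for the cdga of polynomial forms on a space $T$. A \emph{Sullivan algebra} is a free cdga $(\Lambda Z,d)$ on a well-ordered set of generators of positive degree, in which the differential of each generator involves only earlier generators.

For a connected space $T$, an \emph{$s$-minimal model} is a morphism $\cM_s\to A(T)$ which is bijective on $H^k$ for $k\leq s$ and injective on $H^{s+1}$, where $\cM_s$ is a Sullivan algebra generated in degrees $\leq s$ with decomposable differential. Such a model always exists. If $T$ is a finite complex with $b_1(T)=\dots=b_r(T)=0$ for some $r\geq 1$, then $\cM_s$ has finitely many generators, all of degree greater than $r$.

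Let $\cN$ be a finitely generated minimal Sullivan algebra with no generators of degree one. Its spatial realization $B$ is a simply connected rational space with $H^*(B)=H^*(\cN)$. For any finite complex $T$, a morphism $\cN\to A(T)$ gives a map $T\to B$ with the same effect on cohomology (\cite[\S 17]{FHT}).

It is convenient to define $J_s$ without choosing a model.

\begin{defn}\label{defJ}
For a cdga $C$, let $J_s(C)\subset H^*(C)$ be the union of the images of the maps $H^*(\cA)\to H^*(C)$, over all morphisms $\cA\to C$ from Sullivan algebras generated in degrees $\leq s$. For a space $T$ we put $J_s(T):=J_s(A(T))$.
\end{defn}

By taking tensor products of such algebras, one sees that $J_s(C)$ is a graded subring. Lemma \ref{lift} below shows that this definition agrees with the one in the Introduction.

\bigskip

Next, let $U$ be a filling of $L$ with $H^{2n-1}(U)=0$. The fundamental class of $L$ lifts to $H_{2n}(U,L)$. So $U$ is orientable, and we have Lefschetz duality
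\begin{equation}\label{dual}
H^k(U,L)\simeq H_{2n-k}(U).
\end{equation}
Moreover, \emph{the Pontrjagin classes of $L$ extend to $U$}. Indeed, the double $U\cup (L\times[-1,1])\cup U$ is a closed oriented polyhedral rational homology manifold. It therefore has Thom's combinatorial Hirzebruch classes (\cite{Th}, \cite[\S 20]{MS}). These are defined by the signatures of generic fibers of maps to spheres, after multiplying by a sphere if necessary. A map $L\to S^r$ gives, by suspension and collapse, a map from the double to $S^{r+1}$ with the same generic fibers. Hence the classes of the double restrict to those of $L$. The latter generate the same subring as the Pontrjagin classes.

\bigskip

Suppose now that $L$ is the link of $(X,0)$. Choose a resolution which is an isomorphism away from $0$, with a simple normal crossing exceptional divisor $E$. Let $Y$ be the preimage of a small closed conical neighborhood of $0$. Then $Y$ is a compact manifold with boundary $L$, and it retracts onto $E$. The semipurity theorem (\cite{GM}, \cite[Ch.~6]{PS}) states that
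\begin{equation}\label{pure}
H^k(Y)\to H^k(L)\quad\text{is surjective for } k<n, \text{ and zero for } k\geq n.
\end{equation}
The restrictions on links mentioned in the Introduction follow from \eqref{pure}.

\bigskip

Finally, let $T\to BSO$ be a fibration. A \emph{$T$-manifold} is a compact oriented smooth manifold $W$ with a lift $W\to T$ of the map classifying its stable normal bundle. The bordism groups $\Omega_m(T)$ are the homotopy groups of the corresponding Thom spectrum, so that
\begin{equation}\label{bord}
\Omega_m(T)\otimes\Q\simeq H_m(T).
\end{equation}
If $\dim W=m$ and $2(k-1)<m$, then every element of $\pi_k(T,W)$ can be killed by a surgery on an embedded $S^{k-1}\times D^{m-k+1}$ in the interior of $W$. More precisely, the trace of the surgery is a $T$-manifold, and the core of its handle represents the given element; see \cite[Ch.~1]{Wa} and \cite[\S 3]{Kr}.

\section{Rational fillings of links}

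\subsection{The obstruction via minimal models}

We begin with a form of the usual lifting lemma for Sullivan algebras.

\begin{lemma}\label{lift}
Let $\phi:C\to D$ be a morphism of cdgas which is bijective on $H^k$ for $k\leq s$ and injective on $H^{s+1}$. Then $\phi$ maps $J_s(C)$ onto $J_s(D)$.
\end{lemma}

\begin{proof}
Clearly $J_s(C)$ maps into $J_s(D)$. Assume first that $\phi$ is surjective, with kernel $N$. By hypothesis, $H^k(N)=0$ for $k\leq s+1$. Let $\rho:\cA\to D$ be a morphism as in Definition \ref{defJ}. We construct a lift $\tilde\rho:\cA\to C$ by induction over the generators.

Let $z$ be a generator, and suppose that $\tilde\rho$ is defined on all earlier ones. Choose $c\in C$ with $\phi(c)=\rho(z)$. Then $dc-\tilde\rho(dz)$ is a cocycle of $N$ of degree at most $s+1$. So it equals $dc'$ for some $c'\in N$, and we set $\tilde\rho(z)=c-c'$. This proves the lemma when $\phi$ is surjective.

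In general, let $P=\Lambda(D'\oplus dD')$ be the free contractible cdga on a copy $D'$ of the graded vector space $D$. Then $\phi$ extends to a surjection $C\otimes P\to D$. The inclusion $C\to C\otimes P$ and the augmentation $C\otimes P\to C$ induce inverse isomorphisms in cohomology. Hence they identify $J_s(C)$ with $J_s(C\otimes P)$, and the surjective case applies.
\end{proof}

In particular, $J_s$ is invariant under quasi-isomorphisms. If, in addition, $C$ is a Sullivan algebra generated in degrees $\leq s$, then $J_s(C)=H^*(C)$, and the lemma gives
\begin{equation}\label{image}
J_s(D)=\operatorname{im}\big(H^*(C)\to H^*(D)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}(1)]
By \eqref{dual}, we have $H^k(U,L)=0$ for $k\leq s+1$. So Lemma \ref{lift} applies to the restriction $A(U)\to A(L)$, and all classes in $J_s(L)$ extend to $U$. The Pontrjagin classes extend as well. Therefore $R_s(L)$ is contained in the image of $H^*(U)$, which is zero in degree $2n-1$.
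\end{proof}

\subsection{Computations for cones. Examples}

Let $V$ be a connected projective manifold of dimension $n-1\geq 2$, with an ample line bundle $\cL$. The cone
\[
X=\operatorname{Spec}\bigoplus_{k\geq 0}H^0(V,\cL^{k})
\]
is normal, and smooth away from its vertex. Its link $L$ is the unit circle bundle of $\cL^{-1}$. We show that in this case the obstruction can be read off from the ring $H=H^*(V)$ and the class $\eta=c_1(\cL)$.

Fix $1\leq s\leq n-2$. If $s=1$, assume that $\eta$ is a sum of products of classes of degree one. Let $S$ be the free graded commutative algebra on $H^1\oplus\dots\oplus H^s$, with its natural map $\mu:S\to H$. Let $I\subset S$ be the ideal generated by the elements of $\ker\mu$ of degree at most $s+1$, and put
\[
H_{(s)}:=S/I .
\]
Thus $H_{(s)}$ retains the generators of $H$ of degree $\leq s$ and the relations of degree $\leq s+1$. The map $\mu:H_{(s)}\to H$ is bijective in degrees $\leq s$ and injective in degree $s+1$. In particular, $\eta$ has a unique lift to $H_{(s)}$, which we again denote by $\eta$.

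\begin{prop}\label{cone}
We have $J_s^{2n-1}(L)\neq 0$ if and only if there is an element $w\in H_{(s)}^{2n-2}$ such that
\begin{equation}\label{w}
\eta w=0 \ \text{ in } H_{(s)},\qquad \int_V\mu(w)\neq 0 .
\end{equation}
\end{prop}

\begin{proof}
The manifold $V$ is formal over $\Q$ (\cite{DGMS,Su}). By the standard model of a principal circle bundle, $A(L)$ is therefore connected by quasi-isomorphisms to
\[
C=H\otimes\Lambda(\theta),\qquad \deg\theta=1,\quad d\theta=\eta,\quad d|_H=0 .
\]
By Lemma \ref{lift}, it suffices to compute $J_s(C)$.

We first build a truncation of the Halperin--Stasheff bigraded model \cite{HS} of $H$. It is a Sullivan algebra $\cB=\Lambda(Z_0\oplus Z_1\oplus\cdots)$ with an additional lower grading, in which $Z_j$ has lower degree $j$ and $d$ has lower degree $-1$. Let $\Lambda Z_0=S$. Choose $Z_1$ so that $d$ maps it isomorphically onto the part of $\ker\mu$ of degree $\leq s+1$. For $j\geq 1$, choose $Z_{j+1}$ so that $d$ maps it isomorphically onto a space of representatives for the cohomology of $\Lambda(Z_0\oplus\dots\oplus Z_j)$ of lower degree $j$ and degree $\leq s+1$. Since $d$ is injective on $Z_j$, this cohomology vanishes in degrees $\leq 1$. So all generators of $\cB$ have degrees between $1$ and $s$. By construction, $H^k(\cB)=H^k_{(s)}$ for $k\leq s+1$.

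Map $\cB$ to $H$ by $\mu$ on $S$, and by zero on $Z_j$ for $j\geq 1$. This map satisfies the hypothesis of Lemma \ref{lift}. Choose a representative $\tilde\eta\in S^2$ of $\eta$, and let
\[
\cA=\cB\otimes\Lambda(\theta),\qquad d\theta=\tilde\eta .
\]
The five lemma, applied to the two Gysin sequences, shows that $\cA\to C$ also satisfies that hypothesis. By \eqref{image}, $J_s(C)$ is the image of $H^*(\cA)$.

Give $\theta$ lower degree $1$, and $H$ lower degree $0$. The map $\cA\to C$ preserves the lower degree, and $H^{2n-1}(C)=\theta\cdot H^{2n-2}$ has lower degree $1$. So only cocycles of lower degree $1$ contribute to $J_s^{2n-1}(C)$. An element of $\cA$ of degree $2n-1$ and lower degree $1$ has the form $\theta w+\xi$, with $w\in S^{2n-2}$ and $\xi\in S\otimes Z_1$. It is closed exactly when $\tilde\eta w=-d\xi$, and its image in $C$ is $\theta\mu(w)$. Since $d(S\otimes Z_1)=I$, the proposition follows.
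\end{proof}

By Theorem \ref{crit}(1), the existence of an element $w$ as in \eqref{w} implies
\begin{equation}\label{lower}
h(L)\geq 2n-1-s>n .
\end{equation}
This applies in particular if $H$ has a presentation with generators of degree $\leq s$ and relations of degree $\leq s+1$. Indeed, then $H_{(s)}=H$, and we can take for $w$ the class of a point.

\begin{example}\label{ab} {\it Abelian varieties and products of curves.}\newline
The cohomology of an abelian variety is an exterior algebra on classes of degree one. The cohomology of a curve of positive genus is generated in degree one, with quadratic relations. To see this, note that among any three distinct elements of a symplectic basis there are two with product zero. By the K\"unneth formula, any product $V$ of such varieties has a presentation of the same kind. So \eqref{lower} holds with $s=1$, for every polarization. Since the resolution $Y$ has no cohomology above degree $2n-2$, we get
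\[
h(L)=2n-2 .
\]
This proves Theorem \ref{main}(1).
\end{example}

\begin{example}\label{prod} {\it Arbitrary products.}\newline
Let $V=V_1\times\dots\times V_t$, where the $V_i$ are projective manifolds of positive dimension. Put $e=\max_i\dim V_i$, and assume that $2e+2\leq\dim V$. Then $s=2e+1$ satisfies $3\leq s\leq n-2$. Let $w_i\in H_{(s)}$ be the pull-back of the class of a point of $V_i$, and let $w=w_1\cdots w_t$.

The class $\eta$ is a sum of classes in the spaces $H^2(V_i)$ and of products of classes in the spaces $H^1(V_i)$. If $a$ lies in $H^1(V_i)$ or $H^2(V_i)$, then the relation $aw_i=0$ has degree at most $s+1$, so it holds in $H_{(s)}$. Hence $w$ satisfies \eqref{w}, and
\begin{equation}\label{prodbound}
h(L)\geq 2n-2-2e
\end{equation}
for every polarization.

In particular, let $V=(\PP^1)^{n-1}$ and $\cL=\OO(1,\dots,1)$, with $n\geq 5$. The cone is a Gorenstein toric singularity, and $h(L)\geq 2n-4$. Its link is simply connected, because $V$ is simply connected and contains a sphere on which $\cL$ has degree one. The cocycle produced by the proof of Proposition \ref{cone} is
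\[
\theta\,x_1\cdots x_{n-1}-\sum_i y_i\prod_{j\neq i}x_j,\qquad d\theta=\sum_i x_i,\quad dy_i=x_i^2 .
\]
It involves only generators of degree at most $3$, and it represents the top class of $L$.
\end{example}

\begin{example} {\it Grassmannians.}\newline
The cohomology ring of the Grassmannian of $k$-planes in $\mathbb{C}^m$ has generators of degree at most $2k$ and relations of degree at most $2m$. If $2m\leq k(m-k)$, we may take $s=2m-1$, and we obtain $h(L)\geq 2n-2m>n$. The cone over the Pl\"ucker embedding is factorial. So Problem \ref{prob} has a negative answer for factorial singularities as well.
\end{example}

\subsection{Construction of fillings by rational surgery}

It remains to prove the second part of Theorem \ref{crit}. We need two rational versions of standard surgery arguments (compare \cite{KM,Wa}), and we include their proofs.

\begin{lemma}\label{surg}
Let $T\to BSO$ be a fibration, where $T$ is simply connected and has finite Betti numbers. Let $W$ be a non-empty $T$-manifold of dimension $m\geq 5$. After finitely many surgeries in the interior, $W$ becomes connected and simply connected, and $H_k(T,W)=0$ for all $k\leq m/2$.
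\end{lemma}

\begin{proof}
Surgeries on $0$-spheres make $W$ connected. The group $\pi_1(W)$ is finitely generated and is a quotient of $\pi_2(T,W)$, so surgeries on circles make it trivial.

Suppose that $2\leq k\leq m/2$ and that $H_j(T,W)=0$ for $j<k$. By the rational Hurewicz theorem, $\pi_k(T,W)\otimes\Q\simeq H_k(T,W)$. If this space is non-zero, perform a surgery on an element of $\pi_k(T,W)$ of infinite order. Let $W'$ be the result and $N$ the trace. Then
\[
N\simeq W\cup e^k\simeq W'\cup e^{m-k+1},\qquad m-k+1\geq k+1\geq 3 .
\]
So $W'$ is simply connected, and $H_j(T,W')\simeq H_j(T,N)$ for $j\leq k$. These groups vanish for $j<k$, and for $j=k$ the dimension has dropped by one. We conclude by induction.
\end{proof}

Let $F\to BSO$ be the homotopy fiber of the map
\[
BSO\to\prod_{j\geq 1}K(\Q,4j)
\]
given by the Pontrjagin classes. The space $F$ is simply connected and has the rational homology of a point.

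\begin{lemma}\label{sphere}
For $n\geq 3$, every element of $\Omega_{2n-1}(F)$ is represented by a simply connected rational homology sphere.
\end{lemma}

\begin{proof}
By Lemma \ref{surg}, there is a simply connected representative $\Sigma$ with $H_k(\Sigma)=0$ for $1\leq k\leq n-2$. Then
\[
\pi_n(F,\Sigma)\otimes\Q\simeq H_n(F,\Sigma)\simeq H_{n-1}(\Sigma).
\]
If this space is non-zero, we can perform a surgery on an embedded $S^{n-1}\times D^n$ whose core has a non-zero class $a\in H_{n-1}(\Sigma)$. Let $\Sigma_0$ be the complement of the interior of $S^{n-1}\times D^n$. In the exact sequence
\[
H_n(\Sigma)\to H_n(\Sigma,\Sigma_0)\simeq\Q\to H_{n-1}(\Sigma_0)\to H_{n-1}(\Sigma)\to 0,
\]
the first map is the intersection with $a$. It is onto by Poincar\'e duality, so $H_{n-1}(\Sigma_0)\simeq H_{n-1}(\Sigma)$. Therefore the surgery replaces $H_{n-1}(\Sigma)$ by $H_{n-1}(\Sigma)/\Q a$. It does not affect the fundamental group or the lower homology groups. After finitely many steps we have $H_{n-1}(\Sigma)=0$, and then $\Sigma$ is a rational homology sphere by duality.
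\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(2)]
Let $\bar p_j\in H^{4j}(L)$ be the Pontrjagin classes of the stable normal bundle of $L$. They belong to $R_s(L)$.

\smallskip
\emph{Step 1. A rational approximation of $L$.}
Let $\cM_s\to A(L)$ be an $s$-minimal model. If $s+1=4j$ and $\bar p_j\notin J_s(L)$, let $\cN=\cM_s\otimes\Lambda(x)$, where $x$ is a closed generator mapped to a cocycle representing $\bar p_j$. Otherwise, let $\cN=\cM_s$. Since $b_1(L)=0$, the algebra $\cN$ is finitely generated in degrees $\geq 2$. We obtain a map $f:L\to B$ to a simply connected rational space with finite Betti numbers, such that:
\begin{enumerate}
\item[(a)] $f^*$ is bijective on $H^k$ for $k\leq s$, and injective on $H^{s+1}$;
\item[(b)] $f^*H^*(B)\subset R_s(L)$;
\item[(c)] for $4\leq 4j\leq s+1$, there is a class $q_j\in H^{4j}(B)$ with $f^*q_j=\bar p_j$.
\end{enumerate}

\smallskip
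\emph{Step 2. The bordism class of $L$ is torsion.}
Let $K=\prod_{4\leq 4j\leq s+1}K(\Q,4j)$, and let $p_j\in H^{4j}(BSO)$ be the universal Pontrjagin classes. Let $T$ be the homotopy fiber of the map $B\times BSO\to K$ given by the classes $p_j-q_j$. Then $T$ is simply connected and fibers over $BSO$. The classes $p_j-q_j$ are part of a system of polynomial generators of $H^*(B\times BSO)$ over $H^*(B)$. Hence the Eilenberg--Moore spectral sequence gives
\begin{equation}\label{HT}
H^*(T)=H^*(B)\otimes\Q[\,p_j\mid 4j>s+1\,].
\end{equation}
By (c), the map $L\to B\times BSO$ given by $f$ and the normal bundle lifts to $T$. By (b) and \eqref{HT}, the image of $H^*(T)$ in $H^*(L)$ lies in $R_s(L)$. So \eqref{cond} implies that the fundamental class of $L$ maps to zero in $H_{2n-1}(T)$. By \eqref{bord}, the class $[L]\in\Omega_{2n-1}(T)$ has finite order.

\smallskip
\emph{Step 3. Removing the torsion.}
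The base point of $B$ gives a map $F\to T$ over $BSO$. The fiber of $T\to BSO$ is the homotopy fiber of $B\to K$, and the fiber of $F\to BSO$ is $\prod_j K(\Q,4j-1)$. Both fibers are simply connected rational spaces, so their reduced homology with $\Z/p$-coefficients vanishes for every prime $p$. Thus $F\to T$ is an isomorphism on $\Z/p$-homology for all $p$.

By the Thom isomorphism, the same holds for the induced map of Thom spectra. Its cofiber is a connective spectrum with trivial $\Z/p$-homology for all $p$, so the homotopy groups of the cofiber are $\Q$-vector spaces. It follows that every torsion element of $\Omega_{2n-1}(T)$ comes from $\Omega_{2n-1}(F)$. By Step 2 and Lemma \ref{sphere}, there are a rational homology sphere $\Sigma$ and a $T$-manifold $W$ of dimension $2n$ with
\[
\partial W=L\sqcup(-\Sigma).
\]

\smallskip
\emph{Step 4. The filling.}
By Lemma \ref{surg}, we may assume that $W$ is simply connected and that $H_k(T,W)=0$ for $k\leq n$. Since $s+1\leq n-1$, this and \eqref{HT} give
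\[
H_k(W)\simeq H_k(T)\simeq H_k(B)\qquad\text{for } k\leq s+1 .
\]
So by (a), the map $H_k(L)\to H_k(W)$ is bijective for $k\leq s$ and surjective for $k=s+1$. In other words, $H_k(W,L)=0$ for $k\leq s+1$.

Let $U$ be obtained from $W$ by attaching the cone on $\Sigma$. It is a simply connected filling of $L$, smooth away from the cone point. We have $H_k(U,W)=0$ for $k<2n$, and hence $H_k(U,L)=0$ for $k\leq s+1$. By \eqref{dual}, $H^k(U)=0$ for $k>2n-2-s$.
\end{proof}

\section{Consequences for links and their deformations}

For links, the semipurity theorem often forces \eqref{cond} to hold.

\begin{thm}\label{pos}
Let $L$ be the link of a normal isolated singularity of dimension $n\geq 3$, with $b_1(L)=0$. Then $h(L)$ is attained by a simply connected filling. Moreover:
\begin{enumerate}
\item If $b_1(L)=\dots=b_r(L)=0$, then $h(L)\leq\max(n,\,2n-2-2r)$.
\item If $L$ is formal, then $h(L)=n$.
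\item If the mixed Hodge structure on $H^k(L)$ is of weight zero for all $k\leq n-2$, then $h(L)=n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P\subset H^*(L)$ be the image of $H^*(Y)$, with $Y$ as in Section \ref{back}. By \eqref{pure}, the subring $P$ contains all classes of degree less than $n$, and $P^{2n-1}=0$. It also contains the Pontrjagin classes. So by Theorem \ref{crit}(2), we have $h(L)\leq 2n-2-s$ whenever $J_s(L)\subset P$ and $1\leq s\leq n-2$.

In case (1), take $s=\min(2r,n-2)$. The generators of $\cM_s$ have degree at least $r+1$, so non-zero decomposable elements have degree at least $2r+2>s+1$. Hence $\cM_s$ has zero differential. Thus $J_s(L)$ is generated by classes of degree $\leq s$, and it lies in $P$.

In case (2), take $s=n-2$. By Lemma \ref{lift}, we may replace $A(L)$ by $H^*(L)$ with zero differential. The image of any morphism to $H^*(L)$ from an algebra generated in degrees $\leq s$ lies in the subring generated by classes of degree $\leq s$. So again $J_s(L)\subset P$.

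In case (3), take $s=n-2$, and let $\Delta$ be the dual complex of $E$. The natural map $Y\simeq E\to\Delta$ identifies $H^k(\Delta)$ with $W_0H^k(E)$. The group $H^k(Y,L)$ has weights $\geq k$ (see \cite[Ch.~5 and 6]{PS} for both facts). Hence $H^k(\Delta)\to H^k(L)$ is injective for all $k$. For $k\leq s$ it is surjective, by \eqref{pure} and strictness. Lemma \ref{lift} now shows that $J_s(L)$ comes from $\Delta$, so it lies in $P$.

Finally, (1) with $r=1$ gives $h(L)\leq 2n-3$. Applying both parts of Theorem \ref{crit} with $s=2n-2-h(L)$, we obtain a simply connected filling which attains $h(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Example \ref{ab}. The first assertion of (2) is Theorem \ref{pos} with $r=1$. Equality for the Segre cone follows from Example \ref{prod} if $n\geq 5$, and from the definition \eqref{hL} if $n\leq 4$.
\end{proof}

The lower bound \eqref{prodbound} is also sharp.

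\begin{cor}
Let $L$ be the link of a cone over $\PP^{e_1}\times\dots\times\PP^{e_t}$, where $e_i\geq 1$ and $\sum e_i=n-1\geq 2$. If $e=\max_i e_i$, then
\[
h(L)=\max(n,\,2n-2-2e).
\]
\end{cor}

\begin{proof}
If $2n-2-2e>n$, then $2e+2\leq n-1$, and the lower bound is \eqref{prodbound}. For the upper bound, note that $b_1(L)=0$. By Theorem \ref{pos} we may assume $n\geq 4$. Put $s=\min(2e,n-2)\geq 2$. Then
\[
H_{(s)}=\Q[x_1,\dots,x_t]/(\,x_i^{e_i+1}\mid 2e_i+2\leq s+1\,).
\]
If $e_i=e$, then $x_i$ occurs in no relation, and its coefficient in $\eta$ is non-zero. So $\eta$ is not a zero divisor in $H_{(s)}$, and $J_s^{2n-1}(L)=0$ by Proposition \ref{cone}. The Pontrjagin classes of $L$ are polynomials in the $x_i$, so $R_s(L)=J_s(L)$. Now apply Theorem \ref{crit}(2).
\end{proof}

A singularity with $h(L)>n$ is not smoothable. In fact, its obstruction cannot be made smaller by any deformation.

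\begin{prop}\label{deform}
Let $X_t$ be a nearby fiber in a flat deformation of a normal isolated singularity $(X,0)$ of dimension $n\geq 2$ with link $L$. Let $L_1,\dots,L_m$ be the links of the singular points of $X_t$. Then
\[
h(L)\leq\max\big(n,h(L_1),\dots,h(L_m)\big).
\]
\end{prop}

\begin{proof}
Let $U_t$ be the intersection of $X_t$ with a closed Milnor ball for $X$. It is normal, it has finitely many singular points $z_1,\dots,z_m$, and its boundary is diffeomorphic to $L$. Its interior is a Stein space of dimension $n$, so $H^k(U_t)=0$ for $k>n$ by \cite{Hm}. Replace a conical neighborhood of each $z_i$ by a filling $U_i$ of $L_i$ which attains $h(L_i)$. This gives a filling $U$ of $L$, and by excision
\[
H^k\Big(U,\bigsqcup_i U_i\Big)\simeq H^k\big(U_t,\{z_1,\dots,z_m\}\big)=0\qquad\text{for } k>n .
\]
So $H^k(U)$ injects into $\bigoplus_i H^k(U_i)$ for $k>n$.
\end{proof}

\begin{cor}
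Let $n\geq 3$, and suppose that $J_1^{2n-1}(L)\neq 0$, as holds for the cones in Example \ref{ab}. Then every nearby fiber of every flat deformation of $(X,0)$ has a singular point whose link has non-zero first Betti number.
\end{cor}

\begin{proof}
By Theorem \ref{crit}(1), we have $h(L)=2n-2>n$. By Proposition \ref{deform}, some $L_i$ has $h(L_i)=2n-2$. This exceeds $\max(n,2n-4)$, so $b_1(L_i)\neq 0$ by Theorem \ref{main}(2).
\end{proof}

\end{document}
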